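\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\Fol}[1]{\mathsf{Fol}^1(#1,1)}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Sym}{Sym}

\title[Degree-one foliations and quadrics]{Degree-one foliations on complete intersections and the quadrics containing them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{holomorphic foliations, complete intersections, quadrics, extensions}

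\begin{document}

\begin{abstract}
On a smooth complete intersection of dimension at least three lying on at most one quadric, we show that the codimension-one foliations of degree one form two logarithmic components, unless the quadric has rank five. In that case there is exactly one more component. We also obtain two components for every multidegree in dimension at least seven, and in lower dimensions under a condition on the quadrics alone. For threefolds, the number of components is unbounded.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\subset\Pj^N$ be a smooth complex complete intersection of dimension $n\ge3$ and type $(d_1,\dots,d_s)$, with all $d_j\ge2$. A \emph{codimension-one foliation of degree one} on $X$ is given by a section $\omega$ of $\Omega^1_X(3)$ that has no divisorial zeros and satisfies $\omega\wedge d\omega=0$. Up to scalars, these sections form a quasi-projective variety $\Fol X$. It always has two logarithmic irreducible components, $\Log(X;1,2)$ and $\Log(X;1,1,1)$, and the problem is to decide whether it has others.

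Jouanolou \cite{Jou} showed that there are no others on projective space. On the quadric threefold, Loray, Pereira and Touzet \cite[Theorem 5.2]{LPT} found exactly one more, whose general member comes from an action of the affine group. The related problem of extending foliations to an ambient variety is studied in \cite{ACM,Fig,PV}.

The closest result to ours is due to Figueira, Kuster, Lizarbe and Muniz \cite[Theorem 1]{FKLM}. They obtain two components in three situations: $X$ is a hypersurface other than the quadric threefold; all $d_j\ge4$; or all $d_j\geq 3$, $n\ge4$ and $c_1(TX)\ge2$. In codimension at least two, their theorem allows no quadric equation, and it allows cubic equations only when $X$ is covered by lines and $n\geq4$.

Our hypotheses involve only the quadrics. Let $r$ be the number of $j$ with $d_j=2$, and let $Y\supset X$ be the intersection of these $r$ quadrics. Put
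\[
m=\dim Y-\dim\sing(Y)-1,\qquad\text{where }\dim\emptyset=-1.
\]
Thus a general $m$-dimensional linear section of $Y$ is smooth. Since $X$ misses $\sing(Y)$, we always have $m\ge n$.

\begin{MainTheorem}\label{T:main}
Let $X\subset\Pj^N$ be a smooth complete intersection of dimension $n\geq3$ such that either
\begin{enumerate}
\item $r\le1$; or
\item $m\ge5$ and $r<m$; or
\item $m\ge7$.
\end{enumerate}
If $Y$ is not a quadric of rank five, then
\[
\Fol X=\Log(X;1,2)\cup\Log(X;1,1,1),
\]
and every foliation in $\Fol X$ extends to $\Pj^N$. If $Y$ is a quadric of rank five, then $n=3$ and $\Fol X$ has exactly three irreducible components. The general member of the third is pulled back from the quadric threefold and does not extend.
\end{MainTheorem}

Item (1) contains all the cases of \cite[Theorem 1]{FKLM}. Item (3) applies to every smooth complete intersection of dimension at least seven. It also applies to general threefolds with any number of quadric equations and at least four other equations. The next result shows that some hypothesis is needed in dimension three.

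\begin{MainTheorem}\label{T:many}
Let $X$ be a smooth complete intersection threefold.
\begin{enumerate}
\item If $X$ lies on a quadric of rank five, then $\Fol X$ has at least three irreducible components.
\item If $X\subset\Pj^{r+3}$ is cut out by $r$ diagonal quadrics, then $\Fol X$ has at least $\binom{r+4}{5}+2$ irreducible components.
\end{enumerate}
In particular, there are at least eight components on every smooth intersection of two quadrics in $\Pj^5$.
\end{MainTheorem}

We do not obtain a full classification when $m\le4$ and $r\ge2$, or when $m\in\{5,6\}$ and $r\ge m$.

To prove Theorem \ref{T:main}, we first extend the foliation from $X$ to $Y$ (Theorem \ref{T:cubics}). The obstructions are constant $3$-forms, on which the cubic equations act by commuting operators. These are analogous to the operators of Eisenbud \cite{Eis}, and they take over the role of the Koszul complex in the treatment of cubic threefolds in \cite{FKLM}. Next we show that extension from $Y$ to $\Pj^N$ can be tested on a linear section (Proposition \ref{P:lefschetz}). Item (1) then rests on \cite{LPT}, and item (2) on the structure theorem of \cite{FKLM}. Item (3) uses no rational curves and comes from a study of the zeros of $d\omega$ on the affine cone.

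Section \ref{S:forms} collects facts on differential forms and foliations. Section \ref{S:ext} contains the two reduction steps, and Section \ref{S:quadrics} treats intersections of quadrics. Theorems \ref{T:main} and \ref{T:many} are proved in Section \ref{S:components}.

\section{Differential forms and foliations}\label{S:forms}

\subsection{Forms on the affine cone}
Write $\Pj^N=\Pj V$ and let $R$ be the radial vector field on $V$. A form $\alpha$ has \emph{weight} $w$ if $L_R\alpha=w\alpha$. A nonzero polynomial $p$-form has weight at least $p$, with equality exactly when it is constant.

Let $W=V(f_1,\dots,f_s)$ be a possibly singular complete intersection with all $\deg f_j\ge2$. Put $m(W)=\dim W-\dim\sing(W)-1$. We always assume $m(W)\ge1$, so the cone $\widehat W\subset V$ is normal. Let $T_x$ be its tangent space at a smooth point $x$.

We write $\alpha|_W$ for the pullback of $\alpha$ to $\widehat W_\reg$, and an identity of forms \emph{on $W$} refers to these pullbacks. Note that $\alpha|_W=0$ if and only if $df_1\wedge\dots\wedge df_s\wedge\alpha$ is zero at every point of $\widehat W$. Let $J_W$ be the ideal generated by the $f_j$ and the $df_j$ in the algebra of polynomial forms. It is stable under $d$ and $i_R$.

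The following facts are standard, cf.\ \cite[\S1]{Gre}.

\begin{lemma}\label{L:forms}
Let $m=m(W)$.
\begin{enumerate}
\item If $p\le m$, a polynomial $p$-form that vanishes on $W$ lies in $J_W$.
\item If $p\le m-1$, every regular $p$-form on $\widehat W_\reg$ is the restriction of a polynomial form.
\item If $\sum f_j\alpha_j+\sum df_j\wedge\beta_j=0$ is an identity of polynomial $p$-forms, then $\beta_j|_W=0$. If $p\le m+1$, then also $\alpha_j\in J_W$.
\item If $p\le m+1$, a constant $p$-form that vanishes on $W$ is zero.
\item If $1\le p\le m-1$, a regular $p$-form on $\widehat W_\reg$ of weight at most $p$ that is killed by $i_R$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the polynomial ring and $A=S/(f_1,\dots,f_s)$. The map $G=S^s\to\Omega^1_S$ given by the $df_j$ defines a complex
\[
C\colon\quad 0\to\Sym^pG\to\Sym^{p-1}G\otimes\Omega^1_S\to\dots\to\Omega^p_S.
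\]
Put $M=H_0(C)$, so that $M\otimes A=\Omega^p_A$. The higher homology of $C\otimes A$ is supported on $\sing(\widehat W)$, where the local rings of $A$ have depth at least $m+1$. For $p\le m+1$, the acyclicity lemma of Peskine and Szpiro shows that $C\otimes A$ is a free resolution of $\Omega^p_A$. Hence $\Omega^p_A$ has depth at least $m+1-p$ along $\sing(\widehat W)$. This gives (1) and (2).

The module $\operatorname{Tor}_1^S(M,A)$ is a quotient of $H_1(C\otimes A)$, so it vanishes. It is the first Koszul homology of $f_1,\dots,f_s$ on $M$, which gives the second claim of (3). For the first claim, wedge with all the $df_k$ with $k\ne j$.

Let $\delta$ be as in (4). By (1), $i_R\delta\in J_W$. For reasons of weight, $i_R\delta$ is a sum of terms $df_j\wedge\beta_j$ with $\beta_j$ constant. Thus $p\delta=d\,i_R\delta=0$. Finally, a form as in (5) is closed by (2), and Cartan's formula shows that it is zero.
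\end{proof}

\subsection{Foliations of degree one}\label{S:fol}
Assume $m(W)\ge3$, and let $q_1,\dots,q_r$ be the quadric equations of $W$. A degree-one foliation on $W$ is represented by a polynomial $1$-form $\omega$ of weight $3$ such that $i_R\omega=0$, $(\omega\wedge d\omega)|_W=0$, and $\omega|_W$ has no divisorial zeros. To obtain $\omega$, take a polynomial lift by Lemma \ref{L:forms}(2) and subtract $\frac13d\,i_R\omega$. We always write $\eta=d\omega$. Then
\[
i_R\eta=3\omega,\qquad i_R\eta^2=6\,\omega\wedge\eta,\qquad \eta^2=d(\omega\wedge\eta)\in J_W.
\]
In particular $\eta|_{T_x}$ is decomposable for every $x\in\widehat W_\reg$.

Two representatives of $\omega|_W$ differ by a form $\delta\in J_W$ with $3\delta=i_Rd\delta$. So a \emph{change of representative} amounts to a substitution
\[
\eta\longmapsto\eta+\sum dq_i\wedge d\ell_i,\qquad\ell_i\in V^*.
\]
The foliation \emph{extends} to $\Pj^N$ exactly when some representative has $\eta^2=0$.

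For reasons of weight, $\eta^2\equiv\sum q_i\gamma_i$ modulo $(df_1,\dots,df_s)$, with constant $4$-forms $\gamma_i$. By Lemma \ref{L:forms}(3) and (4), the tensor
\[
\gamma(\omega)=\sum q_i\otimes\gamma_i
\]
is a well-defined linear function of $\eta^2$. It does not depend on the representative. Therefore $\gamma=0$ is a closed condition, and it holds for every foliation that extends.

The restriction of $\omega$ to a general hyperplane section again has no divisorial zeros. Indeed, the pairs formed by a point $x\in W_\reg$ with $\omega|_{T_x}\neq0$ and a hyperplane containing $\ker(\omega|_{T_x})$ make up a variety of dimension $N$. So the restriction acquires only finitely many new zeros.

\subsection{The logarithmic components}\label{S:log}
Let $X$ be smooth of dimension at least three. The variety $\Log(X;1,2)$ is the closure of the set of foliations given by $\ell\,dg-2g\,d\ell$, with $\ell$ linear and $g$ quadratic. Likewise $\Log(X;1,1,1)$ comes from the forms $\ell_1\ell_2\ell_3\sum\lambda_i\,d\ell_i/\ell_i$ with $\sum\lambda_i=0$. They are two distinct irreducible components of $\Fol X$; see \cite{GL,Cal} and \cite[\S2.2]{FKLM}. Both are contained in $\{\gamma=0\}$. By Jouanolou's theorem and continuity, every foliation that extends belongs to one of them.

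\section{Extensions and restrictions}\label{S:ext}

\subsection{Constant three-forms}
We use a classical description of the linear spaces of decomposable $p$-forms. Either all members of such a space share $p-1$ independent linear factors, or they all lie in $\ext^pE$ for a space $E$ of $1$-forms of dimension $p+1$. The next lemma is a special case of \cite{EM}.

\begin{lemma}\label{L:plucker}
A $3$-form $\tau$ on a vector space is decomposable if $i_u\tau\wedge\tau=0$ for all vectors $u$.
\end{lemma}

\begin{proof}
Contracting with $u$ shows that every $i_u\tau$ is decomposable. If they all lie in $\ext^2E$ with $\dim E=3$, then $\tau\in\ext^3E$. If they share a factor $a$, then $i_u(a\wedge\tau)=a(u)\tau$. Hence $a(u)\,i_u\tau=0$ for all $u$, and $\tau=0$.
\end{proof}

For a quadric $q$, let $U(q)\subset V^*$ be the space of all values $dq_x$. Its dimension is the rank of $q$.

\begin{lemma}\label{L:tau}
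Let $W$ be a complete intersection of $r$ quadrics with $m(W)\ge3$. Assume that $r\le1$ or $m(W)\ge5$. Let $\alpha$ be a polynomial $1$-form of weight $3$ without divisorial zeros on $W$, and let $\tau\neq0$ be a constant $3$-form with $(\alpha\wedge\tau)|_W=0$. Then either $\tau$ is decomposable, or $W=V(q)$ has rank five and $\tau\in\ext^3U(q)$.
\end{lemma}

\begin{proof}
For $u\in V$ put $\Phi_u=i_u\tau\wedge\tau$. Where $\alpha|_{T_x}\ne0$, it divides $\tau|_{T_x}$. Hence $\Phi_u|_{T_x}=0$ whenever $u$ is killed by the independent covectors $\alpha_x,(dq_1)_x,\dots,(dq_r)_x$. It follows that
\[
\Phi_u|_W=\alpha(u)\,\nu_0+\sum_{i=1}^r dq_i(u)\,\nu_i\qquad\text{for all }u\in V,
\]
with unique $5$-forms $\nu_i$. They are regular in codimension one, hence on $\widehat W_\reg$. The form $\nu_0$ has weight $3$, and the others have weight $4$.

If $m(W)\ge5$, Lemma \ref{L:forms}(5) gives $i_R\nu_i=0$ for all $i$. Then $5\Phi_u=d\,i_R\Phi_u$ vanishes on $W$, so $\Phi_u=0$ by Lemma \ref{L:forms}(4). If $r=0$, then $\nu_0=0$ for reasons of weight, and again $\Phi_u=0$. In both cases Lemma \ref{L:plucker} applies.

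Now let $W=V(q)$ and $U=U(q)$, so that $\dim U=m(W)+2\ge5$. The products $dq\wedge\nu_0$ and $dq\wedge\nu_1$ are well-defined regular maps $\widehat W_\reg\to\ext^6V^*$, homogeneous of degrees $-1$ and $0$. So the first is zero and the second is a constant $\Psi$. Thus $a\wedge\Phi_u=a(u)\Psi$ whenever $a=dq_x$ with $x\in\widehat W_\reg$, and by linearity for all $a\in U$. Applying Lemma \ref{L:plucker} on $\ker a$, we see that $U\wedge\tau$ is a linear space of decomposable $4$-forms.

A nonzero form of degree at most four cannot be divisible by every element of $U$. In particular $U\wedge\tau\neq0$. If $b$ is a common factor of the members of $U\wedge\tau$, the same remark gives $b\wedge\tau=0$. So if they share three factors, $\tau$ is decomposable. Otherwise $U\wedge\tau\subset\ext^4E$ with $\dim E=5$. A general $a\in U$ divides $a\wedge\tau\neq0$, so $U=E$. If $z$ is killed by $U$, then $U\wedge i_z\tau=0$, whence $i_z\tau=0$. Therefore $\tau\in\ext^3U$.
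\end{proof}

\begin{lemma}\label{L:pullback}
Let $\omega$ define a degree-one foliation on a smooth complete intersection $X$ of dimension at least three. If $(\omega\wedge\tau)|_X=0$ for a nonzero decomposable constant $3$-form $\tau$, then the foliation extends.
\end{lemma}

\begin{proof}
Write $\tau=d\ell_0\wedge d\ell_1\wedge d\ell_2$ and let $\pi=(\ell_0:\ell_1:\ell_2)\colon X\dashrightarrow\Pj^2$. By Lemma \ref{L:forms}(4) and (5), the section $\rho=i_R\tau$ of $\Omega^2_X(3)$ is nonzero and has no divisorial zeros. So $\pi$ is a submersion outside a set of codimension two.

We claim that $\C(\Pj^2)$ is algebraically closed in $\C(X)$. Let $M\to\Pj^2$ be a smooth projective model of its algebraic closure in $\C(X)$. Let $k$ be its degree and $H$ the pullback of a line. Put $h(t)=h^0(K_M+tH)$. Kawamata--Viehweg vanishing and Riemann--Roch give
\[
h(3)=2h(2)-h(1)+k\ge k.
\]
Sections of $K_M+3H$ pull back to sections of $\Omega^2_X(3)$ that are rational multiples of $\rho$, hence constant multiples. So $k=1$.

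On $X$ we can write $\omega=\sum A_i\,d\ell_i$, with regular functions $A_i$ of degree two and no common divisor. For $v$ tangent to the fibers of $(\ell_0,\ell_1,\ell_2)$, integrability gives $\omega\wedge\sum v(A_i)\,d\ell_i=0$. So the ratios of the $A_i$ are algebraic over $\C(\Pj^2)$, and they belong to it. Write $(A_0:A_1:A_2)=(g_0:g_1:g_2)$ with coprime homogeneous $g_i\in\C[\ell_0,\ell_1,\ell_2]$. Since $\pi$ contracts no divisor, the $g_i$ have no common divisor on $X$. Thus $\omega=\sum g_i\,d\ell_i$ on $X$, up to a scalar. This form comes from $\Pj^2$, so it is integrable on $\Pj^N$.
\end{proof}

\subsection{Equations of degree at least three}

\begin{theorem}\label{T:cubics}
Let $X$ be a smooth complete intersection of dimension $n\geq3$, and let $Y$ be the intersection of its $r$ quadrics. If $r\le1$ or $m(Y)\ge5$, then every degree-one foliation on $X$ is the restriction of one on $Y$.
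\end{theorem}

\begin{proof}
We may assume that the foliation does not extend to $\Pj^N$. Every divisor of $Y$ meets $X$ in dimension at least $n-1$. Hence a polynomial form with the same restriction to $X$ as $\omega$ has no divisorial zeros on $Y$. It is therefore enough to prove that $\eta^2\in J_Y$.

Let $c_1,\dots,c_t$ be the cubic equations of $X$. Every $4$-form $\Psi\in J_X$ of weight $6$ satisfies
\[
\Psi\equiv\sum dc_k\wedge\tau_k(\Psi)\pmod{J_Y}
\]
with constant $3$-forms $\tau_k(\Psi)$. These are unique by Lemma \ref{L:forms}(3) and (4). We may assume $t\ge1$, and we must show that $\tau_k(\eta^2)=0$. Contraction with $R$ gives
\begin{equation}\label{E:contract}
i_R\Psi\equiv\sum\bigl(3c_k\,\tau_k(\Psi)-dc_k\wedge i_R\tau_k(\Psi)\bigr)\pmod{J_Y}.
\end{equation}

\medskip\noindent{\bf Step 1: commuting operators.}
Let
\[
\T=\{\tau\in\ext^3V^*\mid\omega\wedge\tau\in J_X\}.
\]
Take $\Psi=\eta^2$, or $\Psi=\omega\wedge\tau$ with $\tau\in\T$. In both cases $i_R\Psi$ is a multiple of $\omega$. Wedge \eqref{E:contract} with $\omega$ and apply Lemma \ref{L:forms}(3) to $X$ with $p=4\le n+1$. We get $\tau_k(\Psi)\in\T$. So we are done if $\T=0$, and in general $D_k\tau=\tau_k(\omega\wedge\tau)$ defines endomorphisms $D_k$ of $\T$.

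From $\omega\wedge\omega\wedge\tau=0$ we obtain $\sum_{k,l}dc_k\wedge dc_l\wedge D_lD_k\tau\in J_Y$. Fix $k\ne l$ and wedge with the differentials of all equations of $X$ other than $c_k$ and $c_l$. This shows that $D_lD_k\tau-D_kD_l\tau$ vanishes on $X$. By Lemma \ref{L:forms}(4), the $D_k$ commute.

\medskip\noindent{\bf Step 2: common eigenvectors.}
Suppose $\T\neq0$, and let $\tau$ be any common eigenvector of the $D_k$, with eigenvalues $\lambda_k$. For $c=\sum\lambda_kc_k$ we have
\begin{equation}\label{E:eigen}
(\omega-dc)\wedge\tau\in J_Y.
\end{equation}
By Lemma \ref{L:pullback}, $\tau$ is not decomposable. By Lemma \ref{L:tau}, $Y=V(q)$ has rank five and $\tau\in\ext^3U$, where $U=U(q)$.

Let $\Lambda\subset V$ be the kernel of $q$. It has dimension $N-4$, and $X\cap\Pj\Lambda=\emptyset$. The number of equations of $X$ other than $q$ is $N-n-1\le N-4$. So the $c_k|_\Lambda$ are linearly independent, since fewer than $N-4$ equations would have a common zero in $\Pj\Lambda$.

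Contract \eqref{E:eigen} with a constant vector field $z\in\Lambda$. We find that the quadric $i_z(\omega-dc)$ is a multiple of $q$. Its value at the point $z$ is $-3c(z)$, so $c|_\Lambda=0$ and all $\lambda_k=0$. Hence $i_z\omega\in\C q$. Differentiating the identity $\omega_x(x)=0$ at $x=z$ now gives $\omega_z=-d(i_z\omega)_z=0$.

\medskip\noindent{\bf Step 3: evaluation on the vertex.}
Let $\Psi$ be as in Step 1, and suppose that all $\tau_k(\Psi)$ lie in $\ext^3U$. The form $\omega$ and all forms in $J_Y$ have value zero at every $z\in\Lambda$. So \eqref{E:contract} gives $\sum c_k(z)\tau_k(\Psi)=0$, and therefore all $\tau_k(\Psi)$ vanish.

By Step 2, the $D_k$ are nilpotent and $\T_0=\bigcap\ker D_k$ lies in $\ext^3U$. If $\T\ne\T_0$, some $\tau\in\T\setminus\T_0$ has $D_k\tau\in\T_0$ for all $k$. The preceding paragraph then gives $D_k\tau=0$, a contradiction. So $\T\subset\ext^3U$, and the same paragraph gives $\tau_k(\eta^2)=0$.
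\end{proof}

\subsection{Linear sections}

\begin{lemma}\label{L:primitive}
Let $\omega$ define a degree-one foliation on $W$. Let $W_0=W\cap V(z)$ be a hyperplane section such that $m(W_0)\ge1$ and $\omega|_{W_0}$ has no divisorial zeros. Let $\theta$ be a closed regular $3$-form of weight $w$ on $\widehat W_\reg$, divisible by $\eta$ at every point where $\eta|_W\neq0$. If $\theta|_{W_0}=0$, then $\theta=dh\wedge\eta$ on $W$ for a homogeneous polynomial $h$ of degree $w-3$.
\end{lemma}

\begin{proof}
Suppose $\theta=z^k\theta'$ with $\theta'$ regular. Then $\theta'|_{W_0}=0$. For $k=0$ this is the hypothesis, and for $k>0$ it follows from $k\,dz\wedge\theta'+z\,d\theta'=0$.

At a smooth point of $\widehat W_0$ where $\eta|_{W_0}\ne0$, the form $\theta'$ is divisible by both $dz$ and $\eta$. So $\theta'=\psi\,dz\wedge\eta$ at these points. The function $\psi$ is regular in codimension one on $\widehat W_0$ and has degree $w-4-k$. It is thus the restriction of a homogeneous polynomial. The form $\theta-\frac1{k+1}d(z^{k+1}\psi)\wedge\eta$ satisfies the hypotheses and is divisible by $z^{k+1}$.

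Iterate this from $k=0$. Since $\psi=0$ once $k>w-4$, the remainder is divisible by all powers of $z$, and so it is zero.
\end{proof}

\begin{proposition}\label{P:lefschetz}
Let $Y$ be a complete intersection of quadrics with $m(Y)\ge3$, and let $3\le k\le\dim Y$. A degree-one foliation on $Y$ extends if its restriction to a general $k$-dimensional linear section extends.
\end{proposition}

\begin{proof}
By induction we may assume that the restriction to a general hyperplane section $Y_0=Y\cap\Pj V_0$ extends. Then $\gamma_i|_{V_0}=0$ for general $V_0$, so all $\gamma_i=0$. Thus
\[
\eta^2=\sum dq_i\wedge\theta_i
\]
with $3$-forms $\theta_i$ of weight $4$. Fix $V_0$ and choose the representative so that $\eta^2$ pulls back to zero on $V_0$. Lemma \ref{L:forms}(3) gives $\theta_i|_{Y_0}=0$ and, after differentiating, $d\theta_i|_Y=0$.

At $x\in\widehat Y_\reg$ write $\eta_x=\sigma+\sum dq_i\wedge b_i$ with $\sigma$ decomposable. Squaring shows that $\theta_i=2b_i\wedge\eta$ on $T_x$. So Lemma \ref{L:primitive} applies, and $\theta_i=d\ell_i\wedge\eta$ on $Y$ for linear forms $\ell_i$.

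Replace $\eta$ by $\eta-\frac12\sum dq_i\wedge d\ell_i$. Now $\theta_i|_Y=0$, so $\theta_i\in J_Y$. Hence
\[
\eta^2=\sum_{i<j}dq_i\wedge dq_j\wedge\sigma_{ij}
\]
with constant $2$-forms $\sigma_{ij}$. Contract with $R$ at the points of $\widehat Y$, then wedge with $\omega$ and with all the $dq_l$ with $l\ne i,j$. We get $\omega\wedge i_R\sigma_{ij}=0$ on $Y$. So $i_R\sigma_{ij}=g\,\omega$ on $Y$, with $g$ regular of degree $-1$. Therefore $g=0$, $\sigma_{ij}=0$ and $\eta^2=0$.
\end{proof}

\section{Foliations on intersections of quadrics}\label{S:quadrics}

\subsection{One quadric}
Let $Q\subset\Pj^4$ be defined by $q=x_0x_4+x_1x_3+x_2^2$. We write the affine example of \cite{LPT} as
\[
\omega_0=(3x_1x_4+x_2x_3)\,dx_0+x_0(x_1dx_4-4x_4dx_1+2x_2dx_3-3x_3dx_2),
\]
and put $\eta_0=d\omega_0$. The existence of a non-extendable degree-one foliation on $Q$ was shown in \cite{Fig}. We need a little more.

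\begin{lemma}\label{L:example}
The form $\omega_0$ defines a degree-one foliation on $Q$, and $\gamma(\omega_0)\ne0$. If $\phi$ is a regular $1$-form of weight at most $2$ on $\widehat Q_\reg$ with $\phi\wedge\eta_0=0$, then $\phi=0$.
\end{lemma}

\begin{proof}
The vector field $\xi=\sum jx_j\partial_j$ is tangent to $\widehat Q$, with $i_\xi\omega_0=0$ and $L_\xi\omega_0=5\omega_0$. So $\omega_0\wedge\eta_0$ is killed by $i_R$ and $i_\xi$, and it vanishes on $Q$. By Lemma \ref{L:forms}(5), a divisor of zeros of $\omega_0|_Q$ would be a hyperplane section. Being $\xi$-invariant, it would be some $V(x_j)$. This is excluded because $\omega_0|_Q$ is nonzero at $(1:0:0:1:0)$ and at $(0:1:0:0:1)$.

The field $v=3\xi-5R$ satisfies $i_v\eta_0=0$ and $v(q)=2q$. Since $\eta_0$ is symplectic on $\{x_0=1\}$, we get $i_v(dq\wedge\eta_0^2)=2q\,\eta_0^2\ne0$. Hence $\gamma(\omega_0)\ne0$.

For $e=x_0\partial_1+x_1\partial_2-2x_2\partial_3-x_3\partial_4$ one computes
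\[
e(q)=0,\qquad i_e\omega_0=-4x_0q,\qquad L_e\omega_0=x_0\,dq-2q\,dx_0.
\]
So $i_e\eta_0=0$ on $Q$. After multiplying $\phi$ by a polynomial, we may assume that it is a polynomial form of weight $2$. Then $\phi(v)$ and $\phi(e)$ lie in $\C q$. Subtracting a multiple of $dq$, we arrange $\phi(v)=0$. The eigenvalues of $v$ are nonzero, so $\phi=i_v\sigma$ for a constant $2$-form $\sigma$. Now $\phi(e)$ is the corresponding combination of the ten minors $v_ie_j-v_je_i$:
\begin{gather*}
-5x_0^2,\quad -5x_0x_1,\quad 10x_0x_2,\quad 5x_0x_3,\quad -2x_1^2-x_0x_2,\quad 4x_1x_2-4x_0x_3,\\
2x_1x_3-7x_0x_4,\quad -2x_2^2-4x_1x_3,\quad -x_2x_3-7x_1x_4,\quad 14x_2x_4-4x_3^2.
\end{gather*}
These quadrics and $q$ are linearly independent, so $\sigma=0$.
\end{proof}

\begin{lemma}\label{L:Q3}
A degree-one foliation on $Q$ either extends or is conjugate to the one defined by $\omega_0$.
\end{lemma}

\begin{proof}
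By \cite[Theorem 5.2]{LPT}, $\Fol Q$ consists of the two logarithmic components and a third one, whose general member is given by the orbits of an action of the affine group. The general member of each component leaves a hyperplane section invariant; for the third this follows from the Lie--Kolchin theorem. This condition is closed, so our foliation has an invariant section $Q\cap V(\ell)$.

This section is normal. By Lemma \ref{L:forms}(1), we may change the representative so that $\omega$ pulls back to zero on $\ker\ell$. In the chart $\{\ell=1\}\cong\C^4$, the coefficients of $\omega$ then have degree at most one, and $\sigma=d\omega$ is constant.

If $\sigma=0$, then $\omega$ is integrable. If $\sigma=d\ell_1\wedge d\ell_2\ne0$, apply Lemma \ref{L:pullback} to $d\ell\wedge d\ell_1\wedge d\ell_2$. Otherwise $\sigma$ is symplectic and $\omega=i_\zeta\sigma$ for an affine vector field $\zeta$. Since $L_\zeta\sigma=\sigma$, the spectrum of the linear part of $\zeta$ is stable under $\mu\mapsto1-\mu$, and its trace is $2$. Since $2\omega\wedge d\omega=i_\zeta\sigma^2$, the field $\zeta$ is tangent to $Q$.

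In suitable affine coordinates, the equation of $Q$ is either $x_1^2+\dots+x_4^2-1$ or $x_4+x_1x_3+x_2^2$. In the first case, every tangent affine vector field is traceless. In the second, its eigenvalues have the form $b-t,\,b,\,b+t,\,2b$, and it multiplies the equation by $2b$. So $b=2/5$, and the spectrum of $5\zeta$ is $\{1,2,3,4\}$.

Choose affine coordinates with $5\zeta=\sum jx_j\partial_j$. The equation of $Q$ is then a combination of $x_4$, $x_1x_3$ and $x_2^2$. The form $\sigma$ is a combination of $dx_1\wedge dx_4$ and $dx_2\wedge dx_3$. All five coefficients are nonzero, and rescaling the coordinates gives $q$ and $\omega_0$, up to scalars.
\end{proof}

\begin{theorem}\label{T:onequadric}
Let $\F$ be a degree-one foliation on a quadric $Y$ of rank at least five. If $\F$ does not extend, then $Y$ has rank five, and $\F$ is the pullback of a conjugate of $\omega_0$ under the projection $Y\dashrightarrow Q$ from the vertex.
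\end{theorem}

\begin{proof}
Let $V_0\subset V$ be a general subspace of dimension five, and let $Q'=Y\cap\Pj V_0$. If $\gamma(\omega)=0$, then $\F|_{Q'}$ extends by Lemmas \ref{L:example} and \ref{L:Q3}, and $\F$ extends by Proposition \ref{P:lefschetz}. So $\gamma(\omega)\ne0$, and $\F|_{Q'}$ is conjugate to $\omega_0$.

Let $z$ be orthogonal to $V_0$ for the quadratic form defining $Y$. Then $z$ is tangent to $\widehat Y$ along $\widehat{Q'}$, so $i_z\eta\wedge\eta=0$ on $Q'$. Lemma \ref{L:example} gives $(i_z\eta)|_{Q'}=0$. In particular $\omega_x(z)=0$ for $x\in\widehat{Q'}$. By continuity, these conclusions hold for every nondegenerate $V_0$.

Suppose the rank is at least six. For $x\in\widehat Y_\reg$ and general $z\in T_x$, the hyperplane $z^\perp$ contains a nondegenerate $V_0$ through $x$. Then $\omega|_Y=0$, which is absurd.

So the rank is five, and $z$ ranges over the kernel $\Lambda$ of the quadratic form. As $V_0\ni x$ varies, the tangent spaces of $\widehat{Q'}$ span $T_x$. Hence $i_z\omega=0$ and $i_z\eta=0$ on $\widehat Y_\reg=\widehat Q_\reg\times\Lambda$. Thus $\omega|_Y$ comes from $Q$.
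\end{proof}

\subsection{Several quadrics}

\begin{proposition}\label{P:lines}
Let $W$ be a smooth complete intersection of $r$ quadrics, with $\dim W\ge5$ and $r<\dim W$. Then every degree-one foliation on $W$ extends.
\end{proposition}

\begin{proof}
We have $c_1(TW)\ge2$. By \cite[Corollary 4.9]{FKLM}, the foliation either is given by a closed rational $1$-form without divisorial zeros, or contains a codimension-two foliation of degree zero.

In the first case, since $W$ is simply connected, the closed form can be written as
\[
\sum\lambda_i\frac{dh_i}{h_i}+d\Bigl(\frac g{\prod h_i^{n_i-1}}\Bigr),\qquad \sum\lambda_i\deg h_i=0,\quad \sum n_i\deg h_i=3.
\]
Lifting $g$ and the $h_i$ to polynomials gives an extension.

In the second case, the subfoliation is given by a $2$-form $\rho$ of weight $3$, which is polynomial by Lemma \ref{L:forms}(2). Then $\tau=d\rho$ is a nonzero constant form. The integrability of $\rho$ gives $\omega\wedge\tau=0$ on $W$. Apply Lemmas \ref{L:tau} and \ref{L:pullback}.
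\end{proof}

The first half of the next proof uses a dimension count in the spirit of Zak's theorem on tangencies \cite{Zak}. The second half adapts the study of Kupka components by G\'omez-Mont and Lins Neto \cite{GL} and by Calvo-Andrade and Soares \cite{CS}. The first cohomology of the ideal of the Kupka set also appears as an obstruction to extension in \cite{PV}.

\begin{theorem}\label{T:seven}
Let $W$ be a smooth complete intersection of quadrics of dimension $n\ge7$. Then every degree-one foliation on $W$ extends.
\end{theorem}

\begin{proof}
The $dq_i$ define an exact sequence of vector bundles on $W$,
\begin{equation}\label{E:P}
0\to\N\to V^*\otimes\OO\to P\to0,\qquad\N=\OO(-1)^{\oplus r}.
\end{equation}
Sections of $(\ext^pP)(k)$ are $p$-forms of weight $p+k$ on the cone. Let $Z\subset W$ be the zero set of $\eta\in H^0((\ext^2P)(1))$.

\medskip\noindent{\bf Case 1: $Z$ has a component $Z_0$ of codimension at most three.}
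Pull back the exact sequence
\[
0\to(\Sym^2\N)(1)\to\N(1)\otimes V^*\to\ext^2V^*\otimes\OO(1)\to(\ext^2P)(1)\to0
\]
to a resolution of $Z_0$. The first term is a sum of copies of $\OO(-1)$, so its $H^1$ vanishes by the Kawamata--Viehweg theorem. The second term is trivial. Hence there are linear forms $\ell_i$ with $\eta=\sum dq_i\wedge d\ell_i$ at all points of $\widehat Z_0$. After a change of representative, the coefficients of $\eta$ lie in the space $L$ of linear forms vanishing on $Z_0$.

A nonzero linear form vanishes on $T_x$ for only finitely many $x\in W$, because $\N$ has no sections on a complete curve. So for every nonzero subspace $L'\subset V^*$,
\begin{equation}\label{E:tangency}
\dim\{(x,[h])\in W\times\Pj L'\mid h|_{T_x}=0\}\le\dim L'-1.
\end{equation}
For general $x\in Z_0$, the map $L\to T_x^*$ has rank at most three. If $\dim L\ge4$, the set in \eqref{E:tangency} for $L'=L$ has dimension at least $\dim Z_0+\dim L-4\ge\dim L$, a contradiction.

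So there are linear coordinates $u_1,u_2,u_3,z_1,z_2,\dots$ such that the coefficients of $\eta$ depend only on $u$. Since $\eta$ is closed,
\[
\eta=\eta'+\sum dz_a\wedge dg_a,
\]
where the $2$-form $\eta'$ and the quadrics $g_a$ involve only the variables $u$. By \eqref{E:tangency}, the map $u\colon\widehat W\to\C^3$ is a submersion outside the cone over a set of dimension at most two. So $W'=W\cap V(u_1,u_2,u_3)$ is a complete intersection of quadrics with $m(W')\ge1$.

Let $h$ be a linear form in $u$, and let $j_{ab}(u)$ be the Jacobian of $(h,g_a,g_b)$. On $W$ we have
\[
0=dh\wedge\eta^2=-du_1\wedge du_2\wedge du_3\wedge\sum_{a,b}j_{ab}(u)\,dz_a\wedge dz_b.
\]
Fix $u^0\in\C^3$. By homogeneity, the constant form $\sum j_{ab}(u^0)\,dz_a\wedge dz_b$ vanishes on the fiber over $tu^0$ for all $t\ne0$, at the points where $u$ is a submersion. Letting $t\to0$, we see that it vanishes on $W'$. By Lemma \ref{L:forms}(4), all $j_{ab}$ are zero.

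As $h$ is arbitrary, $dg_a\wedge dg_b=0$, and the $g_a$ are proportional. So $\eta$ involves only four linear variables. By Lemma \ref{L:forms}(4) they define a dominant map $\widehat W\to\C^4$. Thus $\eta^2|_W=0$ implies $\eta^2=0$.

\medskip\noindent{\bf Case 2: $Z$ has codimension at least four.}
Put $W^\circ=W\setminus Z$. Then $H^1(W^\circ,\OO(k))=H^2(W^\circ,\OO(k))=0$ for all $k$. On $W^\circ$, the factors of $\eta$ span a rank two subbundle $E\subset P(-1)$ with $\det E=\OO(-3)$. Let $K\subset W^\circ$ be the zero scheme of $\omega$. It is empty or of pure codimension two, and we have the Koszul resolution
\begin{equation}\label{E:koszul}
0\to\OO(-3)\xrightarrow{\ \omega\ }E\xrightarrow{\ i_R\ }I_K\to0.
\end{equation}

A nonzero section $\beta$ of $P(-1)/E$ gives a nonzero $3$-form $\tau=\eta\wedge\beta$ of weight $3$ with $\omega\wedge\tau=0$. It is the restriction of a constant form by Lemma \ref{L:forms}(2), and then Lemmas \ref{L:tau} and \ref{L:pullback} finish the proof. So assume there is no such section. By \eqref{E:P} we have $H^1(W^\circ,P(-1))=0$, hence $H^1(W^\circ,E)=0$. By \eqref{E:koszul}, $H^1(W^\circ,I_K)=0$. Thus every regular function on the scheme $K$ is constant.

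Near a point of the cone $\widehat K$, Darboux's theorem gives $\eta=da\wedge db$ with $a,b$ part of a coordinate system. Write $3\omega=A\,db-B\,da$. Then $A=R(a)$ and $B=R(b)$ are functions of $(a,b)$, and $\partial_aA+\partial_bB=3$. The rule $\phi\mapsto d(i_R\phi)$ defines an endomorphism $\Theta$ of $E|_K$, whose local matrix is the Jacobian matrix of $(A,B)$.

The Jacobian determinant is nonzero in $\C\{a,b\}/(A,B)$, since its Grothendieck residue is the length of that ring. So $\det\Theta$ is a nonzero constant $\delta$, and $K$ is smooth.

Apply the Baum--Bott formula \cite[Chapter 3]{Bru} to a general surface section of $W$. A point of $K$ has index $9/\delta$. The other singular points have a local first integral with an isolated critical point, so their index is zero. Therefore
\[
9\deg W=\frac9\delta\deg\overline K.
\]
Let $H$ be the hyperplane class. Since $H^4(W,\Z)=\Z H^2$, it follows that $\delta$ is a positive integer. In particular the eigenvalues of $\Theta$, which are the roots of $\mu^2-3\mu+\delta$, are distinct.

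We claim that they are rational. Let $M\subset E|_K$ be the eigenline bundle of $\mu$. On $\widehat K$ it has local frames $s$ that are constant combinations of $da$ and $db$. They satisfy $L_Rs=\mu s$, and two of them differ by a constant factor. Write a local generator of $M$, which has weight zero, as $gs$. Then $d\log g$ is well defined and invariant under scaling, and $i_R\,d\log g=-\mu$. So $d\log g+\mu\,d\log x_i$ descends to $K$ on the chart $x_i\ne0$. Comparing on overlaps gives $c_1(M)=-\mu H$ in $H^1(\Gamma,\Omega^1_\Gamma)$ for every smooth complete curve $\Gamma\subset K$. A general three-dimensional linear section of $W$ misses $Z$ and provides such a curve. This proves the claim.

Hence $9-4\delta>0$. The reflexive extension of $E$ to $W$ satisfies
\[
(c_1^2-4c_2)\cdot H^{n-2}=(9-4\delta)\deg W>0.
\]
By Bogomolov's inequality \cite[Theorem 7.3.1]{HL}, it is not slope-semistable. So it contains $\OO(k)$ for some $k>-3/2$, and $E(1)$ has a nonzero section. That is, $d\ell\wedge\eta=0$ on $W$ for a nonzero linear form $\ell$.

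By Lemma \ref{L:forms}(1), $d\ell\wedge\eta=\sum dq_i\wedge\sigma_i$ with constant $\sigma_i$. Wedging with $d\ell$ and using Lemma \ref{L:forms}(3) and (4), we find $\sigma_i=d\ell\wedge d\ell_i$. Then $\eta+\sum dq_i\wedge d\ell_i$ is divisible by $d\ell$, and its square is zero.
\end{proof}

\section{Irreducible components}\label{S:components}

Let $X$ be a smooth complete intersection lying on a quadric $q$ of rank five. Then $X$ misses the vertex, and the projection $\pi\colon X\to Q$ is finite. Suppose $\dim X=3$. Let $\Aff(X;q)\subset\Fol X$ be the closure of the set of forms $\pi^*g^*\omega_0$, $g\in\mathrm{SO}_5$, that have no divisorial zeros.

\begin{lemma}\label{L:kleiman}
Let $S\subset X$ be a smooth hyperplane section. For general $g$, the restriction of $\pi^*g^*\omega_0$ to $S$ has finitely many zeros. Consequently $\Aff(X;q)$ is nonempty and irreducible, and its general member has $0\neq\gamma\in q\otimes\ext^4V^*$.
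\end{lemma}

\begin{proof}
Since $S\to Q$ is finite, the pairs $(x,[a])$ with $x\in S$ and $a\in T^*_{\pi(x)}Q$ killing $d\pi(T_xS)$ form a set of dimension at most two. The group $\mathrm{SO}_5$ has two orbits on $\Pj(T^*Q)$: the isotropic covectors, of dimension four, and the rest, of dimension five. The value $-3\,dx_2$ of $\omega_0$ at $(1:0:0:1:0)$ is not isotropic. So the graph of $\omega_0$ meets the two orbits in dimensions at most two and three.

Kleiman's transversality theorem, applied on each orbit and to the zero set of $\omega_0$ in $Q$, gives the first claim. Every divisor of $X$ meets $S$ in at least a curve, so the pullback has no divisorial zeros. The last claim follows from Lemma \ref{L:example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:cubics}, every $\F\in\Fol X$ is the restriction of a foliation on $Y$. In cases (2) and (3), the restriction of the latter to a general $m$-dimensional linear section extends, by Proposition \ref{P:lines} or Theorem \ref{T:seven}. So $\F$ extends by Proposition \ref{P:lefschetz}. In case (1), either $Y=\Pj^N$ or Theorem \ref{T:onequadric} applies. Thus every $\F$ extends unless $Y$ is a quadric of rank five, and \S\ref{S:log} gives the two components.

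If $Y=V(q)$ has rank five, then $m=3$ and so $n=3$. Theorem \ref{T:onequadric} gives
\[
\Fol X=\Log(X;1,2)\cup\Log(X;1,1,1)\cup\Aff(X;q).
\]
The general member of $\Aff(X;q)$ has $\gamma\ne0$. So it does not extend, and it lies in neither logarithmic component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:many}]
Item (1) follows from Lemma \ref{L:kleiman}, because $\gamma$ vanishes on the two logarithmic components.

For item (2), smoothness means that all maximal minors of the coefficient matrix of the diagonal quadrics are nonzero. So each set of five coordinates $x$ supports a quadric $q$ of rank five containing $X$. The remaining equations can be written as $z_j^2=g_j(x)$, where $z_1,\dots,z_{r-1}$ are the other coordinates. The tensor $\gamma$ distinguishes the resulting $\binom{r+4}5$ varieties $\Aff(X;q)$ from one another and from the logarithmic components. It remains to show that each is an irreducible component.

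The map $\pi$ is the quotient by the group $G$ of sign changes of the $z_j$. Each section $X\cap V(z_j)$ is smooth. Choose $\omega=\pi^*g^*\omega_0$ so that Lemma \ref{L:kleiman} applies to all of them. The group $G$ acts on the scheme $\mathcal I\subset H^0(X,\Omega^1_X(3))$ of integrable forms and fixes $\omega$. We claim that it acts trivially on the Zariski tangent space at $\omega$.

Let $\alpha$ be a tangent vector on which $G$ acts by a nontrivial character. Let $M$ be the product of distinct $z_j$ with the same character, and let $z$ be one of its factors. Differentiating $\alpha\wedge\eta+\omega\wedge d\alpha=0$ shows that $\alpha\wedge\eta$ is closed on $X$. It is odd in $z$, so it vanishes on $X\cap V(z)$. Lemma \ref{L:primitive} gives a cubic $h$ with $(\alpha-dh)\wedge\eta=0$ on $X$. We may take $h$ with the same character as $\alpha$.

The rational form $(\alpha-dh)/M$ is invariant. So it equals $\pi^*\phi$ for a rational form $\phi$ on $\widehat Q$ of weight at most two, with $\phi\wedge g^*\eta_0=0$. We check that $\phi$ is regular. At a general point of any divisor of $\widehat X$ we have $\eta\ne0$. Near its image, write $g^*\eta_0=da\wedge db$ and $\phi=A\,da+B\,db$. Then $M\pi^*A$ and $M\pi^*B$ are regular. The zeros of $M$ are simple and lie in the ramification divisor, so $A$ and $B$ have no poles.

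By Lemma \ref{L:example}, $\phi=0$. Thus $\alpha=dh$, and $i_R\alpha=0$ forces $\alpha=0$. This proves the claim.

A finite group that acts trivially on the tangent space at a fixed point acts trivially on the local ring. So every irreducible component of $\mathcal I$ through $\omega$ consists of invariant forms, which are pullbacks from $Q$. Its general member has no divisorial zeros and has $\gamma\ne0$. By Lemma \ref{L:Q3}, this member lies in $\Aff(X;q)$. Hence $\Aff(X;q)$ is an irreducible component.

The last assertion is the case $r=2$, since a smooth intersection of two quadrics can be diagonalized.
\end{proof}

\end{document}
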